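# Linear Thompson sampling: precise design dynamics and inference without stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical confidence sets for bandit data are usually justified through *stability*, the property that the design matrix is asymptotically deterministic. We show that unmodified linear Thompson sampling is unstable whenever the optimal action moves smoothly with the parameter, and that the classical confidence sets are asymptotically exact nevertheless.

Our main theorem gives the joint limit law of the design matrix and the least-squares estimator. Under Gaussian noise, it holds at almost every parameter for every compact semialgebraic action set that spans the space and does not have the origin as an exposed point. For finite sets and smooth strongly convex bodies, it holds under sub-Gaussian noise at every parameter with a unique nonzero optimal action.

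The design has three scales: $T$, $\sqrt T$ and $\log T$. The first two have a random limit, whose law depends on the instance only through the dimension $r$ of the manifold of nearby optimal actions. The third has a deterministic limit, which solves a convex program. A symmetry of the random limit forces the Wald statistic to be $\chi^2_d$. We also obtain a universal limit law for the regret divided by $\sigma\sqrt T$. For exact posterior sampling its mean lies between $\sqrt{3/2}\,r$ and $\sqrt2\,r$, and is asymptotic to $\sqrt2\,r$.

## 1. Introduction

### 1.1. Motivating questions

In a linear bandit, a player repeatedly chooses an action $A_t$ from a compact set $\mathcal A\subset\mathbb R^d$ and receives
$$R_t=\langle A_t,\theta\rangle+\sigma\xi_t,$$
where $\theta\in\mathbb R^d$ is unknown. The support function, the gaps and the regret are
$$h(x)\equiv\max_{a\in\mathcal A}\langle a,x\rangle,\qquad \Delta(a)\equiv h(\theta)-\langle a,\theta\rangle,\qquad \mathrm{Reg}_T\equiv\sum_{t\le T}\Delta(A_t).$$
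We study linear Thompson sampling [AG13, AL17].

> **Algorithm 1.** Fix $V_0\succ0$ and $\gamma>0$, and put $\hat\theta_0=0$. For $t=1,2,\dots$:
>
> 1. Draw a fresh $Z_t\sim\mathcal N(0,I_d)$ and set $\tilde\theta_t=\hat\theta_{t-1}+\gamma\sigma V_{t-1}^{-1/2}Z_t$.
> 2. Play $A_t\in\arg\max_{a\in\mathcal A}\langle a,\tilde\theta_t\rangle$ and observe $R_t$.
> 3. Set $V_t=V_{t-1}+A_tA_t^\top$ and $\hat\theta_t=V_t^{-1}\sum_{s\le t}A_sR_s$.

With Gaussian noise, $\gamma=1$ is exact posterior sampling for the prior $\mathcal N(0,\sigma^2V_0^{-1})$. Other values of $\gamma$ cover a misspecified noise level. The $K$-armed bandit is the case $\mathcal A=\{e_1,\dots,e_K\}$.

Following Lai and Wei [LW82], call the design *stable* if $B_T^{-1/2}V_TB_T^{-1/2}\to I$ in probability for some deterministic $B_T\succ0$. Stability makes the usual least-squares inference valid. It has been proved for UCB algorithms [KZ24, HKZ24], for LinUCB on the ball [FTW25], and for multi-armed Thompson sampling with added optimism [HPK25, YZ26]. It is also known to carry a price in worst-case regret [CL26, HSC+26].

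Unmodified Thompson sampling has been analyzed in the multi-armed case. With a unique optimal arm it is stable [FG22, Han26]. For tied optimal arms, Han [Han26] describes a random limiting allocation, together with a limit for the studentized mean that simulations show to be non-Gaussian. In that setting, normality and stability appear to hold or fail together.

Ties are exceptional among finitely many arms. On a curved action set, every optimal action has competitors with arbitrarily small gaps. This raises two questions.

**Question 1.** *Are the classical confidence sets valid for data collected by Algorithm 1?*

**Question 2.** *What is the asymptotic behavior of its design matrix and of its regret?*

### 1.2. Precise design dynamics

The answer to Question 2 is governed by the rank $r$ of $\nabla^2h(\theta)$. This is the dimension of the manifold swept out by the optimal action when $\theta$ is perturbed. At a generic parameter, $r=0$ for a finite set, $r=d-1$ for a ball, and $r=d_1+d_2-2$ for the $d_1\times d_2$ matrices of rank one and unit norm.

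Theorem 2.6 shows that $V_T$ splits into two parts.

- (*Curved directions*.) Information grows like $T$ along the optimal action and like $\sqrt T$ in $r$ further directions. After normalization, this block has a nondegenerate random limit whose law depends only on $(r,\gamma)$.
- (*Flat directions*.) In the other $d-1-r$ directions, information grows like $\log T$. Its limit is deterministic and solves a penalized John ellipsoid problem.

The design is therefore stable if and only if $r=0$. For $r\ge1$ and $\gamma=1$ we also obtain
$$\frac{\mathrm{Reg}_T}{\sigma\sqrt T}\rightsquigarrow\mathscr R_r,\qquad \sqrt{3/2}\,r\le\mathbb E\mathscr R_r\le\sqrt2\,r.\tag{1.1}$$
The law of $\mathscr R_r$ involves neither $\theta$ nor the curvature of $\mathcal A$.

The closest earlier results are the following. Abeille, Janz and Pike-Burke [AJP25] prove an $O(d\sqrt T\log T)$ regret bound for Thompson sampling on smooth strongly convex sets; see also [GBB26] for spherical sets. For LinUCB, deterministic design limits are known on the ball [FTW25] and for finite sets with small gaps [LTX26]. We know of no earlier limit theorem for the design of Algorithm 1 beyond the multi-armed case.

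### 1.3. Adaptive inference

Theorem 3.1 answers Question 1 affirmatively. Whatever the value of $r$,
$$\frac{\|\hat\theta_T-\theta\|_{V_T}^2}{\sigma^2}\rightsquigarrow\chi^2_d,\qquad \frac{\langle v,\hat\theta_T-\theta\rangle}{\sigma\|v\|_{V_T^{-1}}}\rightsquigarrow\mathcal N(0,1).\tag{1.2}$$
The second limit has exactly one exception: $r\ge1$ and $v$ parallel to the optimal action. There the limit has a negative mean. We give a separate, asymptotically exact interval for the optimal value $h(\theta)$.

No debiasing or reweighting, as in [DMST18, HHZ+21], is needed. Nor can (1.2) be explained by stabilization in the direction of interest, as in [SZK+26], since the standard error remains random in every curved direction. Woodroofe [Woo89] studied the coverage of Wald sets for general adaptive designs after averaging over a prior. Our limits hold at a fixed $\theta$.

The results are pointwise in $\theta$, with $d$ fixed, so they allow the long transients found in [HB20]. The bounds in (1.1) concern the mean of the limit law; we do not prove convergence of the expected regret. For general semialgebraic sets, we do not identify the exceptional null set of parameters.

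### 1.4. Proof techniques

We first upgrade consistency to nearly sharp estimates by using a determinant inequality twice. These estimates decouple the curved and flat directions. The idea that curvature forces exploration is also central to [AJP25].

The curved block converges to a stochastic equation that is singular at time zero. From [Han26] we borrow the logarithmic time change and the use of Hörmander's theorem and the support theorem. We prove that the equation has only one solution that is tight on its natural scale.

Normality follows from this uniqueness. A shift of the parameter, followed by a recentering of the actions, maps solutions to solutions. By Girsanov's theorem, this invariance determines the law of the studentized error. The argument is a dynamic form of the classical agreement between Bayesian and frequentist inference in group models [HB66].

For the flat block we combine an ergodic theorem with a log-determinant argument in the spirit of Wynn [Wyn70]. A link between Wynn's method and LinUCB was found in [LTX26].

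### 1.5. Organization

Sections 2 and 3 state the results on dynamics and on inference. Section 4 reduces the main theorem to several propositions. Sections 5–8 contain the proofs, and Appendix A collects standard tools.

### 1.6. Notation

We write $|x|$ for the Euclidean norm, $\|M\|$ for the operator norm, $\|x\|_M^2=x^\top Mx$, and $\rightsquigarrow$ for weak convergence. Conditional expectation given the first $t$ rounds is $\mathbb E_t$. The constants $c,C>0$ are deterministic, may depend on the instance, and may change between occurrences.

A statement holds *eventually* if almost surely it holds for all large values of its index. We put $\ell_t=\log\log(t+16)$, and $\varepsilon_t$ denotes any sequence of the form $\ell_t^C/\sqrt{\log t}$. Blocks of dimension zero are omitted.

## 2. Precise design dynamics

### 2.1. Assumptions

Assumptions A and B are in force throughout.

**Assumption A.** The $\xi_t$ are i.i.d. and sub-Gaussian, with mean $0$ and variance $1$.

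**Assumption B.** The set $\mathcal A$ is compact and spans $\mathbb R^d$, where $d\ge2$.

**Definition 2.1.** The parameter $\theta$ is *regular of rank $r$* if $h$ is $C^3$ near $\theta$, its Hessian has constant rank $r$ near $\theta$, and the optimal action $a_*\equiv\nabla h(\theta)$ is not in the range of $\nabla^2h(\theta)$.

The last condition is automatic when $h(\theta)\ne0$, because $\nabla^2h(\theta)\theta=0$ and $\langle a_*,\theta\rangle=h(\theta)$. Regularity is closely related to partial smoothness in optimization [BDL11].

**Assumption C.** The parameter $\theta$ is regular of rank $r$, and $\hat\theta_t\to\theta$ almost surely.

**Proposition 2.2.** *Assumption C holds in each of the following cases.*

1. *The set $\mathcal A$ is finite, and the optimal action is unique and nonzero. Here $r=0$.*
2. *On $\mathbb R^d\setminus\{0\}$, the function $h$ is positive and $C^3$ with Hessian of rank $d-1$, and $\theta\ne0$. Here $r=d-1$.*
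3. *The set $\mathcal A$ is semialgebraic, the origin is not an exposed point of its convex hull, the noise is Gaussian, and $\theta$ lies outside a Lebesgue null set.*

Replacing $(\theta,\sigma)$ by $(\theta/\sigma,1)$ leaves the actions unchanged, so we take $\sigma=1$ unless it is displayed. The law of the algorithm is also covariant under
$$(a,\theta,V_0)\mapsto(La,L^{-\top}\theta,LV_0L^\top)$$
for invertible $L$. With $q=d-1-r$, we may therefore use *adapted coordinates*, in which
$$a_*=(1,0,0)\in\mathbb R\times\mathbb R^r\times\mathbb R^q,\qquad \nabla^2h(\theta)=\mathrm{diag}(0,I_r,0).$$
The three blocks are indexed by $0,1,2$. We write actions as $a=(a^0,u,w)$ and perturbations of $\theta$ as $\delta=(\alpha,\beta,\eta)$. The normalizing matrices are
$$D_t=\mathrm{diag}(t^{1/2},t^{1/4}I_r),\qquad \widetilde D_t=\mathrm{diag}\big(D_t,(\log t)^{1/2}I_q\big).$$

### 2.2. The limit equation

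For a positive definite matrix $G$ of size $1+r$ and $X\in\mathbb R^{1+r}$, define
$$S=\big((G^{-1})_{11}\big)^{-1}=G_{11}-\frac{G_{10}G_{01}}{G_{00}},\qquad b=(G^{-1}X)_1,$$
$$\Gamma(G,X)=\begin{pmatrix}1&b^\top\\ b&bb^\top+\gamma^2S^{-1}\end{pmatrix}.$$
Thus $\Gamma$ is the second moment matrix of $(1,u)$ when $u\sim\mathcal N(b,\gamma^2S^{-1})$. It satisfies
$$\Gamma(D_tGD_t,D_tX)=t^{-1}D_t\Gamma(G,X)D_t.\tag{2.1}$$
Let $E=\{(G,X):G\succ0,\ G_{00}=1\}$, an open subset of an affine space.

**Definition 2.3.** A *tempered solution* on $[0,1]$ or $[0,\infty)$ is a continuous adapted process $(\mathsf G,\mathsf X)$, started at $(0,0)$, such that:

1. for $z>0$, $\mathsf G(z)\succ0$ and $\frac{d}{dz}\mathsf G(z)=\Gamma(\mathsf G(z),\mathsf X(z))$;
2. $\mathsf X$ is a local martingale with bracket $\mathsf G$;
3. the laws of $\Xi(\tau)\equiv(D_z^{-1}\mathsf G(z)D_z^{-1},D_z^{-1}\mathsf X(z))$, where $z=e^\tau$ and $\tau\le0$, are tight in $E$.

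**Proposition 2.4.** *A tempered solution exists and is unique in law. The process $\Xi$ is stationary and ergodic, its marginal law has a density on $E$, and $\mathbb Ee^{c\|\mathsf G(1)\|}<\infty$ for some $c>0$.*

Let $\mathsf S(z)$ and $\mathsf b(z)$ be the values of $S$ and $b$ along this solution, and put $\mathsf m(z)=\mathsf b(z)-\mathsf G_{10}(z)/z$. The next theorem is the source of normality.

**Theorem 2.5.** *The vector $(\mathsf X_0(1),\mathsf S(1)^{1/2}\mathsf b(1))$ has law $\mathcal N(0,I_{1+r})$ and is independent of*
$$\mathcal I\equiv\big(\mathsf S(z),\mathsf m(z),\mathsf b(z)-\mathsf b(1)\big)_{0<z\le1}.$$

The Gaussian vector is not independent of the whole design, since $\mathsf G_{10}(1)=\mathsf b(1)-\mathsf m(1)$.

### 2.3. The main theorem

Define the quadratic map $Q:\mathbb R^r\to\mathbb R^q$ and the matrix $\Omega$ by
$$Q(\beta)=\tfrac12\nabla_\eta\nabla_\beta^2h(\theta)[\beta,\beta],\qquad \Omega=\mathbb E\,Q(\mathsf u)Q(\mathsf u)^\top.$$
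Here $\mathsf u=\mathsf b(1)+\gamma\mathsf S(1)^{-1/2}Z$, with $Z$ an independent standard normal vector. Let $\Sigma_*$ solve
$$\max_{\Sigma\succ0}\ \log\det\Sigma-\mathrm{tr}(\Omega\Sigma)\quad\text{subject to}\quad 2\gamma^2\|w\|_\Sigma^2\le\Delta(a)^2\ \text{ for all }a=(a^0,u,w)\in\mathcal A.\tag{2.2}$$
The feasible set is bounded by Assumption B and nonempty by Lemma 4.1(3) below. The objective is strictly concave, so $\Sigma_*$ exists and is unique.

**Theorem 2.6.** *Suppose Assumption C holds. In adapted coordinates, jointly,*
$$\widetilde D_T^{-1}V_T\widetilde D_T^{-1}\rightsquigarrow\begin{pmatrix}\mathsf G(1)&0\\0&\Sigma_*^{-1}\end{pmatrix},\qquad \widetilde D_T(\hat\theta_T-\theta)\rightsquigarrow\begin{pmatrix}\mathsf G(1)^{-1}\mathsf X(1)\\ \Sigma_*\mathsf Y\end{pmatrix},$$
*where $\mathsf Y\sim\mathcal N(0,\Sigma_*^{-1})$ is independent of $(\mathsf G,\mathsf X)$.*

When $r=0$ we have $\Omega=0$, and (2.2) finds the John ellipsoid of $\{\eta:|\langle w,\eta\rangle|\le\Delta(a)\text{ for all }a\}$. For the $K$-armed bandit this gives the pull counts $2\gamma^2\log T/\Delta(a)^2$, in agreement with [FG22, Han26].

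When $r\ge1$, $\det\mathsf G(1)$ has a density, so $\det V_T$ has no deterministic equivalent. This proves the following corollary.

**Corollary 2.7.** *Under Assumption C, the design is stable if and only if $r=0$.*

The theorem also determines the regret.

**Corollary 2.8.** *Suppose Assumption C holds with $r\ge1$. Then $\mathrm{Reg}_T/(\sigma\sqrt T)\rightsquigarrow\mathscr R_r\equiv\frac12\mathrm{tr}\,\mathsf G_{11}(1)$, and*
$$\frac{1+\gamma^2}{\sqrt{2\gamma^2+2/3}}\le\frac{\mathbb E\mathscr R_r}{r}\le\frac{1+\gamma^2}{\sqrt2\,\gamma}.$$
*As $r\to\infty$, the ratio converges to its upper bound.*

## 3. Application to adaptive inference

The statements of this section do not depend on the choice of coordinates.

**Theorem 3.1.** *Suppose Assumption C holds.*

1. *$\sigma^{-2}\|\hat\theta_T-\theta\|_{V_T}^2\rightsquigarrow\chi_d^2$.*
2. *Let $v\ne0$. If $r=0$, or if $v$ is not parallel to $a_*$, then $\langle v,\hat\theta_T-\theta\rangle/(\sigma\|v\|_{V_T^{-1}})\rightsquigarrow\mathcal N(0,1)$. Otherwise this statistic converges to a law with strictly negative mean.*
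3. *Given the data, let $\vartheta\sim\mathcal N(\hat\theta_T,\sigma^2V_T^{-1})$. Then $\mathbb P(h(\vartheta)\le h(\theta)\mid\text{data})\rightsquigarrow\mathrm{Unif}[0,1]$.*

By (3), the conditional quantiles of $h(\vartheta)$ give asymptotically exact intervals for the optimal value. None of these procedures requires knowledge of $r$, $a_*$ or the limit equation. In (1) and (2), $\sigma^2$ may be replaced by the mean squared residual, which is consistent by (1).

**Corollary 3.2.** *Let $\mathcal A$ and the noise be as in Proposition 2.2(3), and fix $v\ne0$. Then both limits in (1.2) hold for Lebesgue almost every $\theta$.*

*Proof.* The line $\mathbb Rv$ contains at most two exposed points. Near a regular parameter of rank $r\ge1$, the preimage of either point under $\nabla h$ is empty or a manifold of dimension $d-r$. The exception in Theorem 3.1(2) therefore occurs on a null set. ∎

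## 4. Proof outline for Theorem 2.6

In Sections 4, 5 and 7 we work under Assumption C, in adapted coordinates.

### 4.1. Some further notation

Write $A_s=(x_s,w_s)$ with $x_s=(A_s^0,u_s)$, and put
$$\Delta_s=\Delta(A_s),\qquad \hat\delta_t=\hat\theta_t-\theta=(\hat\alpha_t,\hat\beta_t,\hat\eta_t),\qquad \delta_s=\tilde\theta_s-\theta=(\alpha_s,\beta_s,\eta_s),$$
$$\zeta_t=\|\hat\delta_t\|_{V_t},\qquad y_s=\|A_s\|_{V_{s-1}^{-1}}^2,\qquad \lambda_t=\|(V_t^{-1})_{11}\|,$$
$$V_t=\begin{pmatrix}G_t&K_t\\K_t^\top&W_t\end{pmatrix},\qquad \begin{pmatrix}X_t\\Y_t\end{pmatrix}=\sum_{s\le t}\begin{pmatrix}x_s\\w_s\end{pmatrix}\xi_s.$$
Here $G_t$ has size $1+r$. Let $\bar G_t=D_t^{-1}G_tD_t^{-1}$ and $\bar X_t=D_t^{-1}X_t$. We use $S_t,b_t$ for the values of $S,b$ at $(G_t,X_t)$, and $\bar S_t,\bar b_t$ for their values at $(\bar G_t,\bar X_t)$. The definition of the algorithm gives
$$V_t\hat\delta_t=\begin{pmatrix}X_t\\Y_t\end{pmatrix}-V_0\theta,\qquad \Delta_s\le\langle A_s-a_*,\delta_s\rangle.\tag{4.1}$$

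### 4.2. Geometry and a priori estimates

Let $a(\delta)=\nabla h(\theta+\delta)$, and let $P_\delta$ be the orthogonal projection onto the range of $\nabla^2h(\theta+\delta)$.

**Lemma 4.1.**

1. *For all sufficiently small $\delta,\delta'$, with $p=P_\delta(\delta'-\delta)$,*
$$|a(\delta')-a(\delta)|\le C|p|,\qquad \langle a(\delta')-a(\delta),\delta'-\delta\rangle\ge c|p|^2.$$
2. *As $\delta=(\alpha,\beta,\eta)\to0$,*
$$a(\delta)=\big(1+O(|\beta|^2),\ \beta+O(|\delta||\beta|),\ Q(\beta)+o(|\beta|^2)\big),$$
$$h(\theta+\delta)=h(\theta)+\alpha+(\tfrac12+o(1))|\beta|^2,\qquad \Delta(a(\delta))=(\tfrac12+o(1))|\beta|^2.$$
3. *Every $a\in\mathcal A$ satisfies $|a^0-1|+|u|^2+|w|\le C\Delta(a)$.*

**Proposition 4.2.** *Eventually,*
$$\zeta_t^2\le C\ell_t,\qquad \lambda_t\le\frac{\ell_t^C}{\sqrt t},\qquad \|V_t^{-1}\|\le\frac C{\log t},\qquad t\|a_*\|_{V_t^{-1}}^2+\sum_{s\le t}\Delta_s^2\le(\log t)^C.$$
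*Moreover, for each $a\in\mathcal A$, almost surely,*
$$\limsup_{t\to\infty}\,2\gamma^2(\log t)\|a-a_*\|_{V_t^{-1}}^2\le\Delta(a)^2.\tag{4.2}$$

### 4.3. The two blocks

The curved block satisfies an approximately closed equation.

**Proposition 4.3.** *Almost surely $(G_t)_{00}/t\to1$. Eventually, $\|\bar G_t\|+\|\bar G_t^{-1}\|+\|D_t^{-1}K_t\|\le\ell_t^C$ and*
$$\Big\|D_t^{-1}\Big(G_t-\sum_{s\le t}\Gamma(G_{s-1},X_{s-1})\Big)D_t^{-1}\Big\|\le\varepsilon_t.\tag{4.3}$$

This equation allows us to remove the remaining logarithms. For $z\ge0$, put
$$G^T(z)=D_T^{-1}G_{\lfloor zT\rfloor}D_T^{-1},\qquad X^T(z)=D_T^{-1}X_{\lfloor zT\rfloor}.$$

**Proposition 4.4.** *There are random variables $H_j\ge1$ with $\sup_j\mathbb Ee^{cH_j}<\infty$ such that, eventually in $j$ and for all $t\in[2^{j-1},2^j]$,*
$$\bar S_t\succeq(\gamma/2)I,\qquad \|\bar G_t\|+\|X_t\|_{G_t^{-1}}^2+|\bar b_t|^2\le CH_j.\tag{4.4}$$
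*The processes $(G^T,X^T)$ are tight in the Skorokhod space on $[0,\infty)$, and every limit point is a tempered solution.*

For the flat block we have a law of large numbers.

**Proposition 4.5.** *$W_T/\log T\to\Sigma_*^{-1}$ in probability.*

### 4.4. Proof of Theorem 2.6

Propositions 4.4 and 2.4 give $(G^T,X^T)\rightsquigarrow(\mathsf G,\mathsf X)$. Propositions 4.3 and 4.5 identify the other blocks of the normalized design. Since the $w_s$ are bounded, the martingale central limit theorem [HH80, Corollary 3.1] gives $Y_T/\sqrt{\log T}\rightsquigarrow\mathsf Y$.

To prove independence, let $T'=\lfloor T/\log T\rfloor$. The bracket of $Y_T-Y_{T'}$ is $W_T-W_{T'}=o_{\mathbb P}(\log T)$, so we may replace $Y_T$ by $Y_{T'}$. Since $T'/T\to0$, in any joint limit $\mathsf X$ remains a local martingale with bracket $\mathsf G$ when $\mathsf Y$ is added to the initial $\sigma$-field.

Conditioning on an event $\{\mathsf Y\in F\}$ of positive probability therefore preserves all three properties in Definition 2.3. By uniqueness, it does not change the law of $(\mathsf G,\mathsf X)$. This proves independence, and the limit of the estimator follows from (4.1). ∎

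## 5. Proofs for Section 4

### 5.1. Proof of Lemma 4.1

Work in a small open ball around $\theta$ on which the Hessian has constant rank. In this ball, the level set of $\nabla h$ through $x$ is $\{x':h(x')\le\langle\nabla h(x),x'\rangle\}$. It is convex and relatively closed. By the constant rank theorem, it is also a manifold with tangent space $\ker\nabla^2h(x)$ at $x$. Hence it is the whole intersection of the ball with $x+\ker\nabla^2h(x)$.

(1) Put $x=\theta+\delta$ and $\delta'-\delta=k+p$, so that $k\in\ker\nabla^2h(x)$. Then $\nabla h(x+k)=\nabla h(x)$, which gives the first bound. By convexity, the inner product is at least
$$h(x+k+p)-h(x)-\langle\nabla h(x),k+p\rangle=h(x+k+p)-h(x+k)-\langle\nabla h(x+k),p\rangle.$$
This is $(\frac12+o(1))|p|^2$ as $\delta,\delta'\to0$, because the nonzero eigenvalues of $\nabla^2h(x)$ tend to $1$.

(2) We have $a(\alpha,0,\eta)=a_*$ for small $\alpha,\eta$. Hence every block of the Hessian except the $(1,1)$ block vanishes on $\{\beta=0\}$. Taylor expansion in $\beta$ around $(\alpha,0,\eta)$ gives the expansions of $a$ and $h$. The last expansion follows from
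$$\Delta(a(\delta))=h(\theta)-h(\theta+\delta)+\langle a(\delta),\delta\rangle.$$

(3) For small $\delta$, part (2) and the inequality $\langle a,\theta+\delta\rangle\le h(\theta+\delta)$ give $\langle a-a_*,\delta\rangle\le\Delta(a)+|\beta|^2$. First take $\beta=0$ and optimize over $(\alpha,\eta)$. Then take $\delta=(0,cu,0)$ with $c$ small. ∎

### 5.2. Proof of Proposition 4.2

By Assumption C and Lemma A.3, $\hat\delta_t\to0$ and $V_t^{-1}\to0$.

**Step 1: a determinant inequality.** Put $P=P_{\hat\delta_t}$, $\pi_t=\|PV_t^{-1}P\|$ and $v=\gamma V_t^{-1/2}Z_{t+1}$. By the symmetry of $v$ and Lemma 4.1(1), eventually
$$\gamma\,\mathbb E_t\sqrt{y_{t+1}}\ge\mathbb E_t\big[\mathbf 1_{|Z_{t+1}|\le1}\langle A_{t+1}-a(\hat\delta_t),v\rangle\big]\ge c\,\mathbb E_t\big[\mathbf 1_{|Z_{t+1}|\le1}|Pv|^2\big]\ge c\pi_t.$$
Now let $v$ be any vector with $\|v\|_{V_t}\le1$. Lemma 4.1(1)–(2) gives
$$|\hat\beta_t\pm v_1|\le2|a(\hat\delta_t\pm v)-a(0)|\le C(|Pv|+|P\hat\delta_t|)\le C\sqrt{\pi_t}\,(1+\zeta_t).$$
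Taking the supremum over $v$ yields $\lambda_t\le C\pi_t(1+\zeta_t)^2$. Thus $\mathbb E_ty_{t+1}\ge c\lambda_t^2/(1+\zeta_t)^4$. Since $\lambda_t$ is nonincreasing, Lemma A.2 shows that eventually
$$t\lambda_t^2\le C\max_{s\le t}(1+\zeta_s)^4\Big(\log\frac{\det V_{2t}}{\det V_{\lfloor t/4\rfloor}}+\ell_t\Big).\tag{5.1}$$

**Step 2: first application.** With $\zeta_t^2\le C\log t$, inequality (5.1) gives $\lambda_t\le(\log t)^C/\sqrt t$.

Eventually at least $ct$ rounds $s\in(t/2,t]$ have $|Z_s|\le1$. In these rounds $\Delta_s\le|\beta_s|^2\le\lambda_{s-1}(\zeta_{s-1}+\gamma)^2$. Lemma 4.1(3) then gives
$$\|A_s-a_*\|_{V_t^{-1}}\le C\big(\Delta_s+\sqrt{\lambda_t\Delta_s}\big)\le(\log t)^C/\sqrt t.$$
Since $\sum_{s\le t}\|A_s\|_{V_t^{-1}}^2\le d$, one of these rounds has $\|A_s\|_{V_t^{-1}}^2\le C/t$. Hence $t\|a_*\|_{V_t^{-1}}^2\le(\log t)^C$.

By (4.1) and Lemma A.2, eventually
$$\Delta_s^2\le C(\log s)\big(y_s+\|a_*\|_{V_{s-1}^{-1}}^2\big).$$
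Summing gives $\sum_{s\le t}\Delta_s^2\le(\log t)^C$, and therefore $\sum_{s\le t}\Delta_s\le\sqrt t(\log t)^C$.

Together with Lemma 4.1(3), these estimates bound the diagonal blocks of both $V_t$ and $V_t^{-1}$. A positive semidefinite matrix with three blocks is at most three times its block diagonal. Hence, eventually,
$$(\log t)^{-C}\widetilde D_t^2\preceq V_t\preceq(\log t)^C\widetilde D_t^2.\tag{5.2}$$

**Step 3: second application.** For $t\in[2^{j-1},2^j]$, apply Lemma A.1 with $\Lambda=j^{-C}\widetilde D_{2^j}^2$ and failure probability $j^{-2}$. For a suitable $C$, (5.2) gives $\Lambda\preceq V_t\preceq j^{2C}\Lambda$. Borel–Cantelli then yields $\zeta_t^2\le C\ell_t$.

By (5.2), the logarithm of the determinant ratio in (5.1) is also at most $C\ell_t$. Therefore $\lambda_t\le\ell_t^C/\sqrt t$.

**Step 4: proof of (4.2).** Fix $a\ne a_*$ and $\epsilon\in(0,1/3)$. The variables
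$$Z_s'=\langle a-a_*,V_{s-1}^{-1/2}Z_s\rangle\big/\|a-a_*\|_{V_{s-1}^{-1}}$$
are i.i.d. standard normal. By the Chernoff bound, eventually at least $t^\epsilon$ rounds $s\in(t/2,t]$ satisfy $Z_s'\ge(1-\epsilon)\sqrt{2\log t}$.

Suppose that $(1-3\epsilon)\gamma\sqrt{2\log t}\,\|a-a_*\|_{V_t^{-1}}\ge\Delta(a)$ for a large $t$. Since $\zeta_{s-1}=o(\sqrt{\log t})$ and $V_{s-1}\preceq V_t$, each of these rounds has
$$\langle A_s-a_*,\tilde\theta_s\rangle\ge\langle a-a_*,\tilde\theta_s\rangle\ge\epsilon\Delta(a).$$
We have $|\tilde\theta_s|\le C\sqrt{\log t}$ and $|A_s-a_*|^2\le C\Delta_s$. Thus $\Delta_s\ge c/\log t$ in $t^\epsilon$ rounds, contradicting Step 2. This proves (4.2).

Finally, $a_*$ and finitely many vectors $a-a_*$ span $\mathbb R^d$, so $\|V_t^{-1}\|\le C/\log t$. ∎

### 5.3. Proof of Proposition 4.3

Call round $s$ *typical* if $|Z_s|\le\ell_s$, and let $\chi_s$ be the indicator of this event. By Proposition 4.2, eventually every possible typical draw satisfies
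$$|\delta_s|\le\varepsilon_s,\qquad \Delta_s\le|\beta_s|^2\le\ell_s^C/\sqrt s.\tag{5.3}$$
Since $\mathbb P(\chi_s=0)\le Ce^{-\ell_s^2/4}$, almost surely
$$\sum_s(1-\chi_s)(\log s)^k/s<\infty\qquad\text{for every }k.\tag{5.4}$$
The number of atypical rounds up to $t$ is thus $o(t/(\log t)^k)$ for every $k$. Hölder's inequality and the bound on $\sum\Delta_s^2$ give, eventually,
$$\sum_{s\le t}(1-\chi_s)\Delta_s^p\le t^{1-p/2}/\log t,\qquad p\in\{0,1,3/2\}.\tag{5.5}$$

Consequently $\sum_{s\le t}\Delta_s\le\ell_t^C\sqrt t$ and $\sum_{s\le t}\Delta_s^{3/2}\le\ell_t^Ct^{1/4}$. By Lemma 4.1(3), this gives $(G_t)_{00}/t\to1$ and the bounds on $\bar G_t$ and $D_t^{-1}K_t$. Also $S_t^{-1}\preceq(V_t^{-1})_{11}$, so
$$\det\bar G_t=(\bar G_t)_{00}\det\bar S_t\ge\ell_t^{-C}.$$
This bounds $\bar G_t^{-1}$.

The first block row of (4.1) reads $G_t(\hat\alpha_t,\hat\beta_t)+K_t\hat\eta_t=X_t+O(1)$, and $|\hat\eta_t|\le\varepsilon_t$. The upper left block of $V_t^{-1}$ is
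$$G_t^{-1}+G_t^{-1}K_t(V_t^{-1})_{22}K_t^\top G_t^{-1},$$
and $(V_t^{-1})_{22}=(W_t-K_t^\top G_t^{-1}K_t)^{-1}$. Since $V_t\succeq c(\log t)I$, it follows that
$$t^{1/4}\hat\beta_t=\bar b_t+O(\varepsilon_t),\qquad t^{1/2}(V_t^{-1})_{11}=\bar S_t^{-1}+O(\varepsilon_t),\qquad (V_t^{-1})_{22}\preceq(1+\varepsilon_t)W_t^{-1}.\tag{5.6}$$

Given the past, $\beta_s$ is Gaussian with mean $\hat\beta_{s-1}$ and covariance $\gamma^2(V_{s-1}^{-1})_{11}$. Gaussian moments are polynomials in the mean and covariance. Removing the truncation by Cauchy–Schwarz, we obtain for each fixed polynomial $f$
$$\mathbb E_{s-1}\big[\chi_sf(s^{1/4}\beta_s)\big]=\mathbb E_Zf\big(\bar b_{s-1}+\gamma\bar S_{s-1}^{-1/2}Z\big)+O(\varepsilon_s).\tag{5.7}$$
In typical rounds, $\sqrt sD_s^{-1}x_s=(1,s^{1/4}\beta_s)+O(\varepsilon_s)$ by Lemma 4.1(2). With (2.1), this gives
$$\mathbb E_{s-1}[\chi_sx_sx_s^\top]=\Gamma(G_{s-1},X_{s-1})+s^{-1}D_sO(\varepsilon_s)D_s.$$

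Consider an entry of $G_t$ whose normalization is $t^p$, where $p\in\{1,3/4,1/2\}$. The errors in the last display sum to $O(\varepsilon_tt^p)$. The corresponding martingale differences are eventually bounded by $\ell_s^Cs^{p-1}$. After multiplication by $s^{1/4-p}$ they have summable conditional variances, so Kronecker's lemma shows that their partial sums are $o(t^{p-1/4})$. Atypical rounds contribute $O(t^p/\log t)$ by (5.5). This proves (4.3). ∎

### 5.4. Proof of Proposition 4.4

**Step 1: lower bound.** The matrices $S_t$ are nondecreasing. Proposition 4.3 therefore gives
$$(1+o(1))G_t\succeq\gamma^2t\,\mathrm{diag}(0,S_t^{-1}).$$
Taking Schur complements yields $(1+o(1))S_t\succeq\gamma^2tS_t^{-1}$. Hence eventually $\bar S_t\succeq(\gamma/2)I$. In particular, $|\bar b_t|^2\le C\|X_t\|_{G_t^{-1}}^2$.

**Step 2: upper bound.** Put $g_j=2^{-j/2}\,\mathrm{tr}(G_{2^j})_{11}$. For large $j$ and $t\in[2^{j-1},2^j]$, the matrix $\bar G_t$ has trace at most $C(1+g_j)$ and determinant at least $c$.

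Apply Lemma A.1 with each regularizer $\Lambda_k=e^{-k}D_{2^j}^2$, $k\ge1$, and take a union bound. This produces $U_j\ge0$ with $\mathbb P(U_j>x)\le e^{-x}$ such that, for all $k$ and $t$,
$$\|X_t\|_{(G_t+\Lambda_k)^{-1}}^2\le C\big[\log\det(I+\Lambda_k^{-1}G_t)+k+U_j\big].$$
Some $k\le C\log(2+g_j)$ satisfies $\Lambda_k\preceq G_t$. Thus, for $t\in[2^{j-1},2^j]$,
$$\|X_t\|_{G_t^{-1}}^2\le C\big[\log(2+g_j)+U_j\big].$$
Substituting this into (4.3) gives, eventually,
$$g_j\le2^{-1/2}g_{j-1}+C\big[\log(2+g_j)+U_j\big].$$
Absorbing the logarithm, we get $g_j\le\frac34g_{j-1}+C(1+U_j)$. This proves (4.4) with $H_j=1+\sum_{i\le j}(3/4)^{j-i}U_i$. The exponential moment bound follows from Jensen's inequality.

**Step 3: passage to the limit.** By (4.3) and (4.4), on each compact subinterval of $(0,\infty)$ the process $G^T$ is within $o(1)$ of a Lipschitz function whose Lipschitz constant is tight. On $[0,\epsilon]$ it is dominated by $G^T(\epsilon)$, which is asymptotically $O_{\mathbb P}(\sqrt\epsilon)$. So $G^T$ is tight, with continuous limits starting at zero.

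In the filtration $\sigma(\xi_1,\dots,\xi_t,Z_1,\dots,Z_{t+1})$, the martingale $X^T$ has predictable bracket $G^T-G^T(0)$. Martingales whose brackets are tight with continuous limits are themselves tight [JS03, Theorem VI.4.13]. The jumps of $X^T$ are at most $CT^{-1/4}|\xi_s|$, so its limits are continuous.

When stopped at the first passage of $\mathrm{tr}\,G^T$ above a fixed level, these martingales are bounded in $L^4$. The martingale and bracket identities therefore pass to the limit. The bounds (4.4) give positive definiteness and property (3) of Definition 2.3. Finally, (4.3), (2.1) and the continuity of $\Gamma$ give the differential equation. ∎

## 6. Proofs for the limit equation

### 6.1. Proof of Proposition 2.4

For $r=0$ we have $\mathsf G(z)=z$, and $\mathsf X$ is a Brownian motion. Let $r\ge1$. Existence and the exponential moment follow from Proposition 4.4, applied to the unit ball of $\mathbb R^{r+1}$ through Proposition 2.2(2).

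Put $\Theta=\mathrm{diag}(\frac12,\frac14I_r)$. Since $\Gamma\succ0$, Lévy's characterization and (2.1) show that for any tempered solution, $\Xi=(G,X)$ solves
$$dG=\big(\Gamma(G,X)-\Theta G-G\Theta\big)\,d\tau,\qquad dX=-\Theta X\,d\tau+\Gamma(G,X)^{1/2}\,dB.\tag{6.1}$$
The coefficients are smooth on $E$. Let $\mathcal P_\tau$ be the transition kernel, with killing on exit from $E$.

**Step 1: Hörmander's condition.** The noise fields span all the fields $\partial_{X_i}$ over the smooth functions, and the Stratonovich correction has no $G$ component. Bracket the drift with the $\partial_{X_i}$ once and twice. The resulting $G$ components are the first and second $X$ derivatives of $\Gamma$.

For fixed $G$, the map $X\mapsto b$ is linear and onto. Hence the second derivatives span the symmetric $(1,1)$ blocks, and the first derivatives then supply the $(1,0)$ block. By Lemma A.4, $\mathcal P_\tau$ has a jointly continuous density.

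**Step 2: an accessible point.** Since $\Gamma$ is invertible, a control can prescribe the path of $X$. In the original time $z\ge1$, choose $\mathsf X(z)=(2-z)_+\mathsf X(1)$. The matrix $\mathsf G$ increases, so $\Gamma$ stays bounded and the path exists for all $z$.

For $z\ge2$ we have $\mathsf b=0$, the block $\mathsf G_{10}=g$ is constant, and
$$\frac{d\mathsf S}{dz}=\gamma^2\mathsf S^{-1}+z^{-2}gg^\top.$$
Considering the smallest eigenvalue gives $\mathsf S\succeq\gamma\sqrt{2(z-2)}\,I$. Substituting this back gives $\mathsf S\preceq(C+\gamma\sqrt{2(z-2)})I$. The normalized path therefore converges to $x_*=(\mathrm{diag}(1,\sqrt2\gamma I_r),0)$, uniformly over starting points in a compact set $\mathcal K\subset E$.

For a small $\tau_1$, the density of $\mathcal P_{\tau_1}$ is bounded below on some product $O\times O'$ of open sets with $x_*\in O$. By the support theorem, there is $\tau_2$ such that $\mathcal P_{\tau_2}(x,O)>0$ for all $x\in\mathcal K$. This function of $x$ is lower semicontinuous, so it is bounded below on $\mathcal K$. Consequently there are a probability measure $\psi$ and constants $\tau_{\mathcal K},c_{\mathcal K}>0$ with
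$$\mathcal P_{\tau_{\mathcal K}}(x,\cdot)\ge c_{\mathcal K}\psi\qquad\text{for all }x\in\mathcal K.\tag{6.2}$$

**Step 3: uniqueness.** Let $(\nu_\tau)_{\tau\le0}$ and $(\nu'_\tau)_{\tau\le0}$ be tight families of probability measures on $E$ that evolve under $\mathcal P$. The total variation mass $d(\tau)=|\nu_\tau-\nu'_\tau|(E)$ is nonincreasing.

Suppose that $d(0)=4\epsilon>0$. Choose a compact $\mathcal K$ whose complement has mass at most $\epsilon$ under all these measures. For every $\tau\le0$, the positive and negative parts of $\nu_\tau-\nu'_\tau$ each give $\mathcal K$ mass at least $\epsilon$. By (6.2),
$$d(\tau+\tau_{\mathcal K})\le d(\tau)-2\epsilon c_{\mathcal K}\qquad\text{for all }\tau\le-\tau_{\mathcal K}.$$
Iterating from a sufficiently negative time contradicts $0\le d\le2$. The same argument applies at any terminal time, so the two families coincide.

The marginals of $\Xi$ form such a family. They are therefore unique, and local uniqueness for (6.1) determines the law of the process. A backward time shift of the family is another such family, so $\Xi$ is stationary. Any invariant probability gives a constant family, so the invariant probability is unique, and hence ergodic. It has a density by Step 1. ∎

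### 6.2. Proof of Theorem 2.5

Let $\vartheta=(\alpha,\beta)\in\mathbb R^{1+r}$ be small. By Proposition 2.4 and Novikov's criterion,
$$\frac{d\mathbb P^\vartheta}{d\mathbb P}=\exp\Big(\langle\vartheta,\mathsf X(1)\rangle-\tfrac12\|\vartheta\|_{\mathsf G(1)}^2\Big)\tag{6.3}$$
defines a probability measure. Put
$$L=\begin{pmatrix}1&0\\-\beta&I_r\end{pmatrix},\qquad \mathsf G'=L\mathsf GL^\top,\qquad \mathsf X'=L(\mathsf X-\mathsf G\vartheta).$$

We claim that $(\mathsf G',\mathsf X')$ is a tempered solution on $[0,1]$ under $\mathbb P^\vartheta$. By Girsanov's theorem, $\mathsf X'$ is a local martingale with bracket $\mathsf G'$. Direct calculation gives
$$\mathsf S'=\mathsf S,\qquad \mathsf b'=\mathsf b-\beta,\qquad \mathsf m'=\mathsf m.$$
Hence $\Gamma(\mathsf G',\mathsf X')=L\Gamma(\mathsf G,\mathsf X)L^\top$, which is the derivative of $\mathsf G'$. Tightness is preserved because $\mathbb P^\vartheta\ll\mathbb P$, and because $D_z^{-1}L^{\pm1}D_z$ and $D_z\vartheta$ are bounded for $z\le1$.

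By Proposition 2.4, the law of $(\mathsf G',\mathsf X')$ under $\mathbb P^\vartheta$ equals the law of $(\mathsf G,\mathsf X)$ under $\mathbb P$.

From now on, omit the time argument when it is $1$. Let $\omega=(\mathsf X_0,\mathsf b,\mathcal I)$. The transformation acts on $\omega$ by
$$\mathcal T_\vartheta\omega=\big(\mathsf X_0-\alpha-\langle\beta,\mathsf b-\mathsf m\rangle,\ \mathsf b-\beta,\ \mathcal I\big).$$
Define
$$\phi(\omega)=\tfrac12\|\mathsf X\|_{\mathsf G^{-1}}^2=\tfrac12\big(\mathsf X_0^2+\mathsf b^\top\mathsf S\mathsf b\big).\tag{6.4}$$
The density (6.3) equals $\exp(\phi(\omega)-\phi(\mathcal T_\vartheta\omega))$. Applying the equality in law to the test function $fe^\phi$, with $f\ge0$, gives
$$\mathbb E\big[f(\mathcal T_\vartheta\omega)e^{\phi(\omega)}\big]=\mathbb E\big[f(\omega)e^{\phi(\omega)}\big].$$

Thus the measure $\tilde\mu=e^\phi\cdot\mathrm{Law}(\omega)$ is invariant under $\mathcal T_\vartheta$ for all small $\vartheta$. It is finite on sets where $\mathsf X_0$, $\mathsf b$ and $\mathsf S$ are bounded.

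Taking $\beta=0$ shows that $\tilde\mu$ is translation invariant in its first coordinate, so $\tilde\mu=d\mathsf X_0\otimes\tilde\mu_1$. Taking general $\beta$ then shows that $\tilde\mu_1$ is translation invariant in $\mathsf b$. Therefore
$$\mathrm{Law}(\omega)=e^{-(\mathsf X_0^2+\mathsf b^\top\mathsf S\mathsf b)/2}\,d\mathsf X_0\,d\mathsf b\,\tilde\mu_2(d\mathcal I)$$
for some measure $\tilde\mu_2$. Since $\mathsf S$ is a function of $\mathcal I$, this is the claim. ∎

## 7. Proof of Proposition 4.5

Call round $s$ *exploratory* if $\Delta_s>(\log s)^2/\sqrt s$. Let $J_t$ be the sum of $w_sw_s^\top$ over exploratory rounds $s\le t$, and put $N_t=W_t-J_t$.

**Step 1: information supplied by curvature.** We show that
$$\max_{t\le T}\|N_t-\Omega\log t\|=o_{\mathbb P}(\log T).\tag{7.1}$$
By (5.3), typical rounds are eventually not exploratory. By (5.4) and Lemma 4.1(3), rounds that are neither typical nor exploratory make a finite total contribution to $N_t$. Eventually $\chi_s|w_s|^2\le\ell_s^C/s$, which is square summable. Hence, almost surely,
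$$N_t=\sum_{s\le t}\mathbb E_{s-1}[\chi_sw_sw_s^\top]+O(1).$$

Let $\Psi_j$ be the part of this sum with $s\in(2^{j-1},2^j]$. Define $F(G,X)=\mathbb E\,Q(u)Q(u)^\top$ for $u\sim\mathcal N(b,\gamma^2S^{-1})$. By Lemma 4.1(2), (5.7) and (4.4),
$$\Psi_j=\sum_{2^{j-1}<s\le2^j}s^{-1}F(\bar G_{s-1},\bar X_{s-1})+o(H_j^2),$$
and eventually $\|\Psi_j\|\le CH_j^2$.

Replace $\Psi_j$ by zero whenever the last bound fails. This changes finitely many terms and makes the sequence uniformly integrable. For fixed $k$, Propositions 4.4 and 2.4 now give
$$\lim_{j\to\infty}\mathbb E\Big\|\frac1k\sum_{i=1}^k\Psi_{j+i}-\Omega\log2\Big\|=\mathbb E\Big\|\frac1k\int_0^{k\log2}F(\Xi(\tau))\,d\tau-\Omega\log2\Big\|.$$
The right side tends to zero as $k\to\infty$, by the mean ergodic theorem. Grouping the $\Psi_j$ into blocks of length $k$ shows that $N_{2^j}/j\to\Omega\log2$ in probability. Since $N_t$ is monotone, (7.1) follows.

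**Step 2: the constraints.** Write $W(\tau)=W_{\lfloor e^\tau\rfloor}$, and similarly $J(\tau)$ and $N(\tau)$. Put $\Sigma(\tau)=\tau W(\tau)^{-1}$, which is almost surely bounded by Proposition 4.2.

For every action we have $\|w\|_{W_t^{-1}}\le\|a-a_*\|_{V_t^{-1}}$. Apply (4.2) along a countable dense subset of the bounded set $\{w/\Delta(a):a\ne a_*\}$. It follows that $(1-o(1))\Sigma(\tau)$ is feasible for (2.2). By the optimality of $\Sigma_*$,
$$\mathrm{tr}(\Omega\Sigma(\tau))\ge\mathrm{tr}(\Omega\Sigma_*)+\log\det(\Sigma_*^{-1}\Sigma(\tau))-o(1).\tag{7.2}$$

Next we show that exploratory rounds use only nearly active constraints. Proposition 4.2 and Lemma A.2 give
$$\|\delta_s\|_{V_{s-1}}\le(1+o(1))\gamma\sqrt{2\log s}.$$
Thus $\alpha_s\to0$, and $|\beta_s|^2=o(\Delta_s)$ in exploratory rounds. By (4.1) and Lemma 4.1(3), these rounds satisfy $\Delta_s\le(1+o(1))\langle w_s,\eta_s\rangle$. Using the feasibility of $\Sigma_*$ and then (5.6), we obtain
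$$\|w_s\|_{\Sigma_*}^2\le\frac{\Delta_s^2}{2\gamma^2}\le(1+o(1))(\log s)\|w_s\|_{W_s^{-1}}^2.\tag{7.3}$$
Here we replaced $W_{s-1}$ by $W_s$, which is allowed since $w_s$ is bounded and $W_s^{-1}\to0$.

**Step 3: convergence.** By passing to subsequences, we may assume that (7.1) holds almost surely. Put $n=\log T$. Integration by parts and the concavity of $\log\det$ give
$$n\log\det W(n)-\int_0^n\log\det W(\tau)\,d\tau\ge\int_0^n\mathrm{tr}(\Sigma\,dJ)+\int_0^n\mathrm{tr}(\Sigma\,dN).\tag{7.4}$$
By (7.3), the first integral on the right is at least $(1-o(1))\mathrm{tr}(\Sigma_*J(n))-o(n)$.

In the second integral we may replace $dN$ by $\Omega\,d\tau$ at a cost of $o(n)$. On $[\epsilon n,n]$ this follows from (7.1) and integration by parts, since the monotonicity of $W$ bounds the total variation of $\Sigma$ there by $C/\epsilon$. On $[0,\epsilon n]$ both integrals are $O(\epsilon n)$. By (7.2), the second integral is therefore at least
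$$n\,\mathrm{tr}(\Omega\Sigma_*)-n\log\det\Sigma_*+q(n\log n-n)-\int_0^n\log\det W(\tau)\,d\tau-o(n).$$

The integrals of $\log\det W$ cancel in (7.4). With $M=\Sigma_*^{1/2}W(n)\Sigma_*^{1/2}/n$, we are left with
$$\log\det M\ge(1-o(1))\,\mathrm{tr}\,M-q-o(1).$$
This first bounds $\mathrm{tr}\,M$. Since $x-1-\log x$ is nonnegative and vanishes only at $x=1$, it then forces every eigenvalue of $M$ to tend to $1$. ∎

## 8. Remaining proofs

### 8.1. Proof of Proposition 2.2

Regularity is immediate in cases (1) and (2), so there we prove only consistency.

(1) Write $V_0=\sum_{i\le d}c_ic_i^\top$. Treat each $c_i$ as an extra action, observed once with error $-\langle c_i,\theta\rangle$. Then
$$\hat\theta_t-\theta=\sum_an_aV_t^{-1}a\,\bar e_a,$$
where $n_a$ is the number of observations at $a$ and $\bar e_a$ is their average error.

By Cramer's rule and the Cauchy–Binet formula, a weighted least-squares solution is a convex combination of the exact solutions on subsets of $d$ linearly independent design points. Hence the vectors $n_aV_t^{-1}a$ are bounded uniformly in the counts. So $\hat\theta_t$ is bounded, and Lemma A.3 gives $V_t^{-1}\to0$. Terms with bounded $n_a$ now vanish. The other terms vanish by the strong law of large numbers.

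(2) Let $\lambda=\|V_t^{-1}\|$, with unit eigenvector $e$. Write $\tilde\theta_{t+1}=x+\gamma\sqrt\lambda Z'e$, where $Z'=\langle e,Z_{t+1}\rangle$ is conditionally independent of $x$. Almost surely the line $x+\mathbb Re$ misses the origin. Restrict to the event $|Z'|\le1$, $|Z_{t+1}-Z'e|\le1$. On it, eventually $|\tilde\theta_{t+1}|\le C\sqrt{\log t}$.

The kernel of $\nabla^2h(y)$ is $\mathbb Ry$, and $\langle\nabla h(y),y\rangle>0$. By compactness and homogeneity, there is $c>0$ such that for all $y\ne0$ and all unit $e$,
$$|\langle\nabla h(y),e\rangle|\le c\quad\Longrightarrow\quad e^\top\nabla^2h(y)e\ge c/|y|.$$
The function $\tau\mapsto\langle\nabla h(x+\tau e),e\rangle$ is nondecreasing. Within the range under consideration, it therefore has absolute value at most $\epsilon\le c$ only on an interval of length $C\epsilon\sqrt{\log t}$.

Take $\epsilon$ to be a small multiple of $\sqrt{\lambda/\log t}$. With conditional probability bounded below,
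$$y_{t+1}\ge\lambda\langle A_{t+1},e\rangle^2\ge c\lambda^2/\log t.$$
Lemma A.2 gives $t\|V_t^{-1}\|^2\le C(\log t)^2$. Hence $|\hat\theta_t-\theta|^2\le\|V_t^{-1}\|\zeta_t^2\to0$.

(3) The function $h$ is semialgebraic. By semialgebraic stratification [BCR98], there is an open set with null complement on which $h$ is $C^3$ and its Hessian has locally constant rank. On this set $\nabla h$ is an exposed point, hence nonzero, so $\{h=0\}$ is null. Almost every $\theta$ is therefore regular.

For consistency we use Doob's argument [Doo49]. Give $\theta$ the prior $\mathcal N(0,V_0^{-1})$. For every $\gamma$, the posterior is $\mathcal N(\hat\theta_t,V_t^{-1})$. Thus $\hat\theta_t$ is an $L^2$-bounded martingale and converges almost surely. By Lemma A.3, $\mathbb E|\hat\theta_t-\theta|^2=\mathbb E\,\mathrm{tr}\,V_t^{-1}\to0$, so the limit is $\theta$. Fubini's theorem completes the proof. ∎

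### 8.2. Proof of Corollary 2.8

In typical rounds, $\Delta_s=(\frac12+o(1))|u_s|^2$. By (5.5), atypical rounds contribute $o(\sqrt T)$ to both $\sum\Delta_s$ and $\sum|u_s|^2$. The weak limit follows from Theorem 2.6.

Put $\kappa=\mathbb E\,\mathrm{tr}\,\mathsf S(1)^{-1}$. Theorem 2.5 and stationarity give
$$\mathbb E|\mathsf b(z)|^2=\mathbb E\,\mathrm{tr}\,\mathsf S(z)^{-1}=\kappa z^{-1/2}.$$
Integrating the equation for $\mathsf G_{11}$ yields $\mathbb E\mathscr R_r=(1+\gamma^2)\kappa$.

Differentiating the Schur complement gives $d\mathsf S/dz=\gamma^2\mathsf S^{-1}+\mathsf m\mathsf m^\top$. Hence $\mathsf S(z)\succeq\gamma\sqrt{2z}\,I$, which proves the upper bound. At time $1$ we also obtain
$$\mathbb E\,\mathrm{tr}\,\mathsf S=2\gamma^2\kappa+2\mathbb E|\mathsf m|^2,\qquad 2(1+\gamma^2)\kappa=\mathbb E\,\mathrm{tr}\,\mathsf S+\kappa+\mathbb E|\mathsf m|^2.$$
The second identity uses $\mathsf G_{11}=\mathsf S+(\mathsf b-\mathsf m)(\mathsf b-\mathsf m)^\top$ and Theorem 2.5. Solving gives $\mathbb E\,\mathrm{tr}\,\mathsf S=(2\gamma^2+2/3)\kappa$. The lower bound follows from the Cauchy–Schwarz inequality $r^2\le\kappa\,\mathbb E\,\mathrm{tr}\,\mathsf S$.

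For the last claim, fix $k<r$. Theorem 2.5 and scaling give, for $z\le z'$,
$$\mathbb E|\mathsf b(z)-\mathsf b(z')|^2=\kappa(z^{-1/2}-z'^{-1/2}).$$
Choose orthonormal vectors $e_1,\dots,e_{r-k}$ orthogonal to $\mathsf b(1/k),\mathsf b(2/k),\dots,\mathsf b(1)$. Since $\mathsf S(1)\preceq\sqrt2\gamma I+\int_0^1\mathsf b\mathsf b^\top dz$,
$$\mathbb E\sum_ie_i^\top\mathsf S(1)e_i\le\sqrt2\gamma r+\int_0^1\mathbb E\big|\mathsf b(z)-\mathsf b(\lceil kz\rceil/k)\big|^2dz\le\sqrt2\gamma r+\frac{2\kappa}{\sqrt k}.$$
By Cauchy–Schwarz, $(r-k)^2\le\kappa(\sqrt2\gamma r+2\kappa/\sqrt k)$. Letting $r\to\infty$ and then $k\to\infty$ gives $\kappa/r\to1/(\sqrt2\gamma)$. ∎

### 8.3. Proof of Theorem 3.1

All limit quantities are evaluated at time $1$.

(1) By Theorem 2.6 and (6.4), the limit is $\mathsf X_0^2+\mathsf b^\top\mathsf S\mathsf b+\mathsf Y^\top\Sigma_*\mathsf Y$. By Theorem 2.5, this has law $\chi_d^2$.

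(2) The last nonzero block of $v$ dominates $\widetilde D_T^{-1}v$. If $v_2\ne0$, the limit is $\langle v_2,\Sigma_*\mathsf Y\rangle/\|v_2\|_{\Sigma_*}$. If $v_2=0$ and $v_1\ne0$, it is $\langle v_1,\mathsf b\rangle/\|v_1\|_{\mathsf S^{-1}}$. Both are standard normal.

It remains to treat $v$ parallel to $a_*$. We orient $v$ as a positive multiple of $a_*$; the opposite orientation changes the sign of the statistic. The limit is
$$\frac{\mathsf X_0-\langle g,\mathsf b\rangle}{\varrho},\qquad g=\mathsf b-\mathsf m,\quad \varrho=(1+g^\top\mathsf S^{-1}g)^{1/2}.$$
For $r=0$ this is $\mathsf X_0\sim\mathcal N(0,1)$. For $r\ge1$ we have $\mathbb E[\mathsf X_0/\varrho]=0$. Gaussian integration by parts, conditionally on $(\mathsf S,\mathsf m)$, gives
$$\mathbb E\frac{\langle g,\mathsf b\rangle}{\varrho}=\mathbb E\Big[\frac{\mathrm{tr}\,\mathsf S^{-1}}{\varrho}-\frac{g^\top\mathsf S^{-2}g}{\varrho^3}\Big]\ge\mathbb E\frac{\mathrm{tr}\,\mathsf S^{-1}}{\varrho^3}>0.$$
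So the limit has negative mean in the direction of $a_*$.

(3) Put $\psi(x,y)=x+\langle\mathsf m,y\rangle+\frac12|y|^2$. By Theorem 2.6 and Lemma 4.1(2), the conditional law of $\sqrt T(h(\vartheta)-h(\theta))$ converges in distribution to the conditional law of
$$\mathsf X_0+Z'-\langle\mathsf b-\mathsf m,\mathsf b+Z''\rangle+\tfrac12|\mathsf b+Z''|^2=\psi(Z',Z'')-\psi(-\mathsf X_0,-\mathsf b).$$
Here $(Z',Z'')\sim\mathcal N(0,\mathrm{diag}(1,\mathsf S^{-1}))$ given $(\mathsf G,\mathsf X)$.

By Theorem 2.5, the two terms on the right are i.i.d. given $(\mathsf S,\mathsf m)$, with a continuous distribution function. The conditional probability in (3) converges in law to that distribution function evaluated at the second term. This variable is uniform on $[0,1]$. ∎

## Appendix A. Technical tools

The results in this appendix do not use Assumption C.

**Lemma A.1** ([APS11, Theorem 1]). *Let each vector $f_s$ be determined before $\xi_s$ is drawn, let $M_t=\sum_{s\le t}f_sf_s^\top$, and let $\Lambda\succ0$ be deterministic. With probability at least $1-e^{-x}$, for all $t$,*
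$$\Big\|\sum_{s\le t}f_s\xi_s\Big\|_{(\Lambda+M_t)^{-1}}^2\le C\big[\log\det(I+\Lambda^{-1}M_t)+x\big].$$
*The constant $C$ depends only on the noise law.*

**Lemma A.2.** *Eventually $\zeta_t^2+\sum_{s\le t}y_s\le C\log t$, $\ |Z_t|^2\le(2+o(1))\log t$, and*
$$\sum_{t/2<s\le t}\mathbb E_{s-1}y_s\le C\Big(\log\frac{\det V_{2t}}{\det V_{\lfloor t/4\rfloor}}+\ell_t\Big).$$

*Proof.* The $y_s$ are bounded and $\det V_s=(1+y_s)\det V_{s-1}$. Together with Lemma A.1, this gives the first claim. The second is a Gaussian tail bound.

For the third, note that $\mathbb E_{s-1}(1+y_s)^{-1}\le\exp(-c\,\mathbb E_{s-1}y_s)$. Hence, for $m<n$,
$$\mathbb E\Big[\frac{\det V_m}{\det V_n}\exp\Big(c\sum_{m<s\le n}\mathbb E_{s-1}y_s\Big)\Big]\le1.$$
Apply Markov's inequality at level $j^2$ with $(m,n)=(2^{j-1},2^j)$, and use Borel–Cantelli. Two such blocks cover $(t/2,t]$. ∎

**Lemma A.3.** *On the event $\sup_t|\hat\theta_t|<\infty$, almost surely $V_t^{-1}\to0$.*

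*Proof.* The matrices $V_t^{-1}$ decrease to a limit $\Sigma_\infty$. By the Sherman–Morrison formula, $V_{t-1}^{-1}A_t\to0$, so $y_t\to0$. Fix a nonzero $a\in\mathcal A$ and $M\in\mathbb N$. The events
$$\big\{\langle a,V_{t-1}^{-1/2}Z_t\rangle\ge M\|a\|_{V_{t-1}^{-1}},\ |Z_t|\le2M\big\}$$
have a constant positive conditional probability, so they occur infinitely often. On each of them,
$$\langle a,\hat\theta_{t-1}\rangle+\gamma M\|a\|_{\Sigma_\infty}\le\langle A_t,\tilde\theta_t\rangle\le h(\hat\theta_{t-1})+2\gamma M\sqrt{y_t}.$$
Letting $t\to\infty$ and then $M\to\infty$ gives $\Sigma_\infty a=0$. Apply this to a basis contained in $\mathcal A$. ∎

**Lemma A.4.** *Consider a Stratonovich equation with smooth coefficients on an open subset of a Euclidean space, killed on exit.*

1. ([Hör67, IK74]) *Suppose the noise fields, and their iterated brackets with the drift and noise fields, span the space at every point. Then the transition kernel has a density that is jointly smooth in both space variables at positive times.*
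2. ([SV72]) *Every uniform neighborhood of a path obtained by replacing the noise with a square-integrable control has positive probability, provided the path stays in the open set.*

Part (2) reduces to the usual support theorem by cutting off the coefficients outside a compact neighborhood of the path.
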